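\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Sb}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\Gd}{\Gamma_{\rm D}}
\newcommand{\Gn}{\Gamma_{\rm N}}
\newcommand{\Gf}{\Gamma_{\rm F}}
\newcommand{\ii}{\int_{\Omega}}
\newcommand{\inn}{\int_{\Gn}}
\newcommand{\iT}{\int_0^{\infty}}
\newcommand{\wc}{\rightharpoonup}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\Rl}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Tl}{\mathcal T}
\newcommand{\Ul}{\mathcal U}
\newcommand{\Vl}{\mathcal V}
\newcommand{\W}{\mathcal W}
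\newcommand{\ve}{\boldsymbol v}
\newcommand{\we}{\boldsymbol w}
\newcommand{\uu}{\boldsymbol u}
\newcommand{\n}{\boldsymbol n}
\newcommand{\z}{\boldsymbol z}
\newcommand{\fe}{\boldsymbol f}
\newcommand{\gb}{\boldsymbol g}
\newcommand{\s}{\boldsymbol s}
\newcommand{\fit}{\boldsymbol\varphi}
\newcommand{\pit}{\boldsymbol\psi}
\newcommand{\xib}{\boldsymbol\xi}
\newcommand{\vo}{\mathring{\ve}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\scal}{\langle}{\rangle}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\rot}{rot}

\title[Variational resolution of outflows: a short proof]{A short proof of the variational resolution of outflow boundary conditions for incompressible Navier-Stokes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bathory and Stefanelli showed that minimizers of Weighted Inertia-Dissipation-Energy (WIDE) functionals converge to weak solutions of the three-dimensional Navier-Stokes system for fluids of power-law index $r\geq11/5$, and that the limit selects its own boundary conditions at walls and outlets. We give a shorter proof. The convective errors turn out to be of lower order than the stabilization. This leads to a single inequality, from which both the a~priori bound and the identification of the stress follow. No lower bound on the stabilization coefficients is needed.
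\end{abstract}

\maketitle

\section{Introduction}

This note concerns the approximation of incompressible flows in open channels by minimizers of {\it Weighted Inertia-Dissipation-Energy} (WIDE) functionals.

A fluid fills a domain $\Omega\subset\R^3$, bounded by inlets $\Gd$, walls $\Gn$, and outlets $\Gf^0,\dots,\Gf^n$. Its velocity and pressure obey
\begin{equation}\label{NS}
\partial_t\ve+(\nabla\ve)\ve-\di\Sb(\D\ve)+\nabla p=\fe,\qquad\di\ve=0,
\end{equation}
where $\D\ve$ is the symmetric gradient. Following Bathory and Stefanelli \cite{BS}, we prescribe an initial value and the constraints
\begin{equation}\label{con}
\di\ve=0,\qquad\ve|_{\Gd}=\ve_{\rm D},\qquad\ve|_{\Gn}\cdot\n=0,\qquad\int_{\Gf^i}\ve\cdot\n=F_i,
\end{equation}
with $\n$ the outer normal, and among all such trajectories we minimize
\begin{align}
I_\eps(\ve)\coloneqq\iT e^{-t/\eps}\Big(&\ii\Big(\frac\eps2|\vo|^2-\fe\cdot\ve\Big)+\ii\int_0^1\Sb_\eps(\lambda\D\ve)\cdot\D\ve\,d\lambda\nonumber\\
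&+\inn\int_0^1\s_\eps(\lambda\ve)\cdot\ve\,d\lambda\Big)\,dt.\label{I}
\end{align}
Here $\vo\coloneqq\partial_t\ve+\rot\ve\times\ve$, while $\Sb_\eps$ and $\s_\eps$ are stabilized versions of the stress $\Sb$ and of a wall friction $\s$.

Formally, the Euler-Lagrange equation of $I_\eps$ is \eqref{NS} up to terms that carry a factor $\eps$. Since variations need not vanish on $\Gn$ and $\Gf^i$, it also contains natural boundary conditions. With $\T=-p\mathbb I+\Sb(\D\ve)$ and $\tau$ denoting tangential parts, these become, as $\eps\to0_+$,
\begin{equation}\label{formal}
(\T\n+\s(\ve))_\tau=0\quad\text{on }\Gn,\qquad\T\n-\tfrac12|\ve|^2\n=c_i\n\quad\text{on }\Gf^i,
\end{equation}
where $c_i$ depends on time only.

Regularizations of the Navier-Stokes system that are elliptic in time go back to Lions, see \cite{Lions}. A variational one was found by Ortiz, Schmidt, and Stefanelli \cite{OSS} for Newtonian fluids with no-slip conditions. The passage from \eqref{I} to \eqref{NS} and \eqref{formal}, for power-law index $r\geq11/5$ and large data, is the main theorem of \cite{BS}. Later, Lienstromberg, Schiffer, and Schubert \cite{LSS} reached all $r>6/5$ on the torus by a Lipschitz truncation. We know of no proof that covers walls and outlets other than the one in \cite{BS}.

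Our aim is to give a simpler proof of that theorem, using only textbook facts. We obtain all its conclusions under weaker conditions on the parameters. One point of the setting needs care. We define the function spaces by the constraints \eqref{con}, whereas \cite{BS} takes closures of smooth fields and then uses properties of the spaces defined by the constraints. Our proof covers those closures too, whenever they have these properties. On rough walls they may not, and the statement can then fail; see Section~\ref{sec:spaces} and comment (iii) in Section~\ref{sec:main}.

Section~\ref{sec:mot} gives some background and explains the simplifications. Section~\ref{sec:ass} fixes the setting. Theorem~\ref{T} is stated and discussed in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}.

\section{Motivation}\label{sec:mot}

\subsection{Outflow boundary conditions}
An outlet is an artificial boundary, so physics does not dictate a condition there. The common do-nothing condition \cite{HRT} gives no control of the kinetic energy carried in by backflow. Corrections that restore this control are studied in \cite{BM,BF,HRT}, and \eqref{formal} is one of them. The interest of the result of \cite{BS} is that \eqref{formal} is produced by a minimization and does not have to be postulated.

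\subsection{The WIDE functional}
Exponentially weighted functionals of whole trajectories were used by Ilmanen \cite{Ilm} for mean curvature flow, by Mielke and Ortiz \cite{MO} for rate-independent systems, and by Stefanelli \cite{St} and Serra and Tilli \cite{ST} for De Giorgi's conjecture on semilinear waves. For fluids, a stabilization is added in order to bound $\partial_t\ve$ and the convective term separately. In \cite{OSS,BS,LSS} its coefficient has to exceed a threshold. The stabilization of \cite{BS} has a term of degree $4$, which absorbs the convective errors in the energy estimate, and a term of degree $q>4$, which serves in the limit passage.

\subsection{What simplifies}
Our main observation is that the term of degree $q$ can do both jobs. The convective errors have degree $4$, and
\begin{equation}\label{int}
x^4\leq\kappa x^q+C_\kappa x^2\qquad\text{for all }x\geq0,\ \kappa>0.
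\end{equation}
The first term on the right is absorbed by the stabilization, however small its coefficient. The second comes with a factor $\eps$ and is absorbed by the viscosity. So no constant has to be tracked, and the dependence on the data can be handled by convexity alone. The outcome is one inequality, Lemma~\ref{Lkey}, which replaces the two energy computations of \cite{BS}.

Three further changes shorten the argument. First, our weight in the energy estimate is that of \cite{BS}, except that it does not vanish at $t=0$. This removes the separate treatment of the layer $(0,\eps)$ and the need for a uniform bound on $\min I_\eps$. Second, testing with exponential time averages yields the bound on $\partial_t\ve_\eps$ and the limit equation in one step. This is the adjoint of the convolution argument of \cite{OSS,BS}, and it spares us the equation of second order in time. Third, the pressure is given by a formula. It is integrated in time, as in \cite{Wolf,BS}. The remaining ingredients are not new: the monotonicity method \cite{Minty,Lions}, the classical interpolation behind the exponent $11/5$, and the way of reading off boundary conditions, which follows \cite{BS}.

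\section{Assumptions \& definitions}\label{sec:ass}

We write $(\cdot,\cdot)$ for the product of $L^2(\Omega)$, $\norm\cdot_p$ for the norm of $L^p(\Omega)$, and $\norm\we_{1,p}^p\coloneqq\ii(|\we|^p+|\nabla\we|^p)$. Target spaces are omitted, and $p'=p/(p-1)$.

\subsection{Constitutive assumptions}
Let $r,q>1$, and let all coefficients $\sigma_j,\rho_j$ be positive. The maps $\Sb\in C^1(\R^{3\times3}_{\rm sym};\R^{3\times3}_{\rm sym})$ and $\s\in C^1(\R^3;\R^3)$ are monotone, have symmetric derivatives, and satisfy
\begin{equation}\label{HS}\tag{$\rm H_S$}
\begin{aligned}
|\Sb(A)|&\leq C(|A|+|A|^{r-1}),&\quad\Sb(A)\cdot A&\geq\sigma_2|A|^2+\sigma_r|A|^r,\\
|\s(\z)|&\leq C(|\z|+|\z|^{r-1}),&\s(\z)\cdot\z&\geq\rho_2|\z|^2+\rho_r|\z|^r.
\end{aligned}
\end{equation}
Their stabilized versions are
\begin{align*}
\Sb_\eps(A)&\coloneqq\Sb(A)+\eps\sigma_4|A|^2A+\eps\sigma_q|A|^{q-2}A,\\
\s_\eps(\z)&\coloneqq\s(\z)+\eps\rho_4|\z|^2\z+\eps\rho_q|\z|^{q-2}\z.
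\end{align*}

\subsection{The domain}
Put $\Gf\coloneqq\bigcup_i\Gf^i$. We assume:
\begin{equation}\label{HO}\tag{$\rm H_\Omega$}
\begin{gathered}
\Omega\subset\R^3\text{ is a bounded Lipschitz domain},\qquad\Gd\cup\Gn\neq\emptyset,\\
\Gd,\Gn,\Gf^0,\dots,\Gf^n\text{ are disjoint, open in }\partial\Omega,\text{ and cover almost all of it}.
\end{gathered}
\end{equation}
Two facts about such domains will be used. Set $[\we]_p^p\coloneqq\ii|\D\we|^p+\inn|\we|^p$ for $1<p<\infty$. If $\we\in W^{1,1}$ vanishes on $\Gd$ and $[\we]_p<\infty$, then $\we\in W^{1,p}$ and $\norm\we_{1,p}\leq C[\we]_p$. This is Korn's inequality \cite[Sect.~2]{AG}. Its lower order term is removed by the usual compactness argument, since no nonzero rigid motion vanishes on $\Gd\cup\Gn$. Applying it to $\we-\gb$ gives
\begin{equation}\label{korn}
\norm\we_{1,p}^p\leq C\big([\we]_p^p+\norm\gb_{1,p}^p\big)\qquad\text{if }\gb\in W^{1,p}\text{ and }\we=\gb\text{ on }\Gd.
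\end{equation}
Secondly, there is a linear operator $\B$, due to Bogovskii, which for every $1<p<\infty$ maps the functions of zero mean in $L^p$ boundedly into $W^{1,p}_0$ and satisfies $\di\B h=h$; see \cite[Sect.~III.3]{Galdi}.

\subsection{Function spaces}\label{sec:spaces}
Let
\[
Z\coloneqq\Big\{\we\in W^{1,q}:\ \we|_{\Gd}=0,\ \we|_{\Gn}\cdot\n=0,\ \int_{\Gf^i}\we\cdot\n=0\text{ for all }i\Big\}.
\]
For $1<p\leq q$, let $V^{1,p}$ and $V^{1,p}_{\di}$ be the closures in $W^{1,p}$ of $Z$ and of its solenoidal part. For $r\leq q$, these spaces have the following properties.
\begin{itemize}
\item[(V1)] Two fields in $W^{1,q}$ that satisfy \eqref{con} differ by an element of $V^{1,q}_{\di}$.
\item[(V2)] The solenoidal elements of $V^{1,r}$ belong to $V^{1,r}_{\di}$.
\item[(V3)] The Lipschitz elements of $Z$ belong to $V^{1,r}$.
\end{itemize}
Only (V2) is not immediate. It holds because $\we\mapsto\we-\B\di\we$ maps $Z$ into its solenoidal part, is continuous in the norm of $W^{1,r}$, and fixes solenoidal fields.

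In \cite{BS}, the closures are formed from $Z\cap C^\infty(\overline\Omega)$ instead of $Z$. Properties (V1)--(V3) are then used without comment, respectively in the identification of the stress, of the pressure, and of the slip condition. Our proof applies word for word to those spaces. It needs (V1) for the convergence, (V2) for the pressure, (V3) for the boundary conditions, and none of them for the first part of Theorem~\ref{T}.

Trajectories and test functions are taken from
\begin{align*}
\Ul_0&\coloneqq\{\uu:\ \uu\in L^q(0,T;V^{1,q}_{\di})\cap H^1(0,T;L^2)\text{ for all }T>0,\ \uu(0)=0\},\\
\Vl_c&\coloneqq\{\pit\in\Ul_0:\ I_1(\pit)<\infty,\ \pit\text{ has compact support in }(0,\infty)\}.
\end{align*}
When $2\leq r\leq q$, we also use $\X^p_{\di}\coloneqq L^p(0,\infty;V^{1,p}_{\di})$ and
\begin{gather*}
\E\coloneqq L^2(0,\infty;W^{1,2})\cap L^r(0,\infty;W^{1,r}),\qquad\X\coloneqq\X^2_{\di}\cap\X^r_{\di},\\
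\Y\coloneqq\X^2_{\di}\cap\X^q_{\di},\qquad\Tl\coloneqq C_c^\infty((0,\infty);V^{1,q}_{\di}).
\end{gather*}
Then $\X$ is a closed subspace of $\E$, the space $\Y$ embeds into $\X^p_{\di}$ for $2\leq p\leq q$, and $\Tl$ is dense in both $\X$ and $\Y$. Let $H$ be the closure of $V^{1,q}_{\di}$ in $L^2$, so that $V^{1,r}_{\di}\Subset H\hookrightarrow(V^{1,q}_{\di})'$. We need two standard results \cite[Lemmas~7.3 and~7.7]{Rou}.
\begin{itemize}
\item {\it Chain rule.} If $\uu\in L^r(0,T;V^{1,r}_{\di})$ and $\partial_t\uu\in L^{r'}(0,T;(V^{1,r}_{\di})')$, then $\uu\in C([0,T];H)$ and $\frac{d}{dt}\frac12\norm\uu_2^2=\scal{\partial_t\uu,\uu}$.
\item {\it Aubin-Lions lemma.} Bounded sets of $L^r(0,T;V^{1,r}_{\di})\cap W^{1,q'}(0,T;(V^{1,q}_{\di})')$ are relatively compact in $L^r(0,T;H)$.
\end{itemize}

For open $\Gamma\subset\partial\Omega$, let $W^{1,\infty}_0(\Gamma)$ consist of the Lipschitz fields on $\partial\Omega$ that vanish outside $\Gamma$, and $W^{1,\infty}_{0,\n}(\Gamma)$ of the tangential ones among them. Their closures in $W^{1/r',r}(\Gamma)$ are $W^{1/r',r}_0(\Gamma)$ and $W^{1/r',r}_{0,\n}(\Gamma)$. If $r\geq2$, a tensor field $\T\in L^{r'}$ with $\di\T\in L^{3/2}$ has the normal trace
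\begin{equation}\label{green}
\scal{\T\n,\fit}\coloneqq\ii(\T\cdot\nabla\fit+\di\T\cdot\fit),\qquad\fit\in W^{1,r},
\end{equation}
which depends only on $\fit|_{\partial\Omega}$.

\subsection{Nonhomogeneous data}
Define the functions of time
\[
K(\we)\coloneqq\norm\we_{1,2}^2+\norm\we_{1,r}^r,\qquad N(\we)\coloneqq\norm{\partial_t\we}_2^2+\norm\we_{1,4}^4+\norm\we_{1,q}^q.
\]
As in \cite{BS}, we assume $\fe\in L^2(0,\infty;L^2)$, and that the initial value $\uu_0$ and the boundary data have extensions $\ve_0^\eps$, $\eps>0$, such that
\begin{equation}\label{HA}\tag{$\rm H_0^A$}
\begin{gathered}
\ve_0^\eps\text{ satisfies \eqref{con}},\qquad\ve_0^\eps(0)\to\uu_0\text{ in }L^2\text{ as }\eps\to0_+,\\
\iT\big(K(\ve_0^\eps)+\eps N(\ve_0^\eps)\big)\leq C.
\end{gathered}
\end{equation}
For the limit $\eps\to0_+$ we also require
\begin{equation}\label{HB}\tag{$\rm H_0^B$}
\norm{\partial_t\ve_0^\eps}_{\X'}+\norm{\ve_0^\eps}_{L^\infty(0,\infty;L^2)}+\norm{\ve_0^\eps}_{L^{r/(r-2)}((0,\infty)\times\Omega)}\leq C,
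\end{equation}
and we let $\ve_0$ be any weak cluster point of $\ve_0^\eps$ in $\E$.

\section{Main result: minimizers select the outflow condition}\label{sec:main}

\begin{theorem}\label{T}
Assume \eqref{HO}, \eqref{HS}, \eqref{HA}, and $\fe\in L^2(0,\infty;L^2)$. For each $\eps>0$, the functional $I_\eps$ has a minimizer in $\Ul^\eps\coloneqq\ve_0^\eps+\Ul_0$. Every minimizer $\ve_\eps$ satisfies, for all $\pit\in\Vl_c$,
\begin{align}
&\iT\ii\vo_\eps\cdot(\pit+\eps\partial_t\pit+\eps\rot\ve_\eps\times\pit+\eps\rot\pit\times\ve_\eps)\nonumber\\
&\qquad+\iT\Big(\ii\Sb_\eps(\D\ve_\eps)\cdot\D\pit+\inn\s_\eps(\ve_\eps)\cdot\pit\Big)=\iT\ii\fe\cdot\pit.\label{EL}
\end{align}

Assume also \eqref{HB} and
\begin{equation}\label{exp}
\tfrac{11}5\leq r\leq q,\qquad q>4.
\end{equation}
Then any sequence of minimizers with $\eps\to0_+$ has a subsequence along which
\begin{equation}\label{conv}
\begin{aligned}
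\ve_\eps&\wc\ve&&\text{weakly in }\E\text{ and weakly}*\text{ in }L^\infty(0,\infty;L^2),\\
\ve_\eps&\to\ve&&\text{a.e.\ in }(0,\infty)\times\Omega\text{ and a.e.\ on }(0,\infty)\times\Gn,\\
\partial_t\ve_\eps&\wc\partial_t\ve&&\text{weakly in }\Y'.
\end{aligned}
\end{equation}
The limit satisfies
\begin{equation}\label{reg}
\ve-\ve_0\in\X\cap L^\infty(0,\infty;L^2),\qquad\partial_t\ve\in\X',\qquad\ve(0)=\uu_0,
\end{equation}
and, for all $\fit\in\X$,
\begin{equation}\label{weak}
\iT\Big(\scal{\partial_t\ve,\fit}+(\rot\ve\times\ve-\fe,\fit)+\ii\Sb(\D\ve)\cdot\D\fit+\inn\s(\ve)\cdot\fit\Big)=0.
\end{equation}

For each $D\in L^\infty_{\rm loc}(0,\infty)$ there is $P\in L^\infty_{\rm loc}(0,\infty;L^{r'})$ with $\ii P=D$ such that, for all $\pit\in C^1_c((0,\infty);V^{1,r})$,
\begin{align}
&\iT\ii\big(-\ve\cdot\partial_t\pit+(\nabla\ve)\ve\cdot\pit+\Sb(\D\ve)\cdot\D\pit+P\di\partial_t\pit\big)\nonumber\\
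&\qquad+\iT\Big(\inn\s(\ve)\cdot\pit-\frac12\int_{\Gf}|\ve|^2\n\cdot\pit\Big)=\iT\ii\fe\cdot\pit.\label{P}
\end{align}

Finally, $\ve$ satisfies \eqref{con} at almost every time, and \eqref{formal} holds in the following sense. Given $\psi\in C^1_c((0,\infty);\R)$ and $\xib_i\in W^{1,\infty}_0(\Gf^i)$ with $\int_{\Gf^i}\xib_i\cdot\n=1$, put
\[
\T_\psi\coloneqq\iT\big(P\psi'\,\mathbb I+\Sb(\D\ve)\psi\big),\qquad(c_i)_\psi\coloneqq\scal{\T_\psi\n,\xib_i}-\frac12\iT\!\!\int_{\Gf^i}|\ve|^2\n\cdot\xib_i\,\psi.
\]
Then $\di\T_\psi\in L^{3/2}$ and
\begin{align}
\T_\psi\n+\iT\s(\ve)\psi&=0&&\text{in }(W^{1/r',r}_{0,\n}(\Gn))',\label{bcN}\\
\T_\psi\n-\frac12\iT|\ve|^2\n\,\psi&=(c_i)_\psi\n&&\text{in }(W^{1/r',r}_0(\Gf^i))',\quad i=0,\dots,n.\label{bcF}
\end{align}
\end{theorem}

Three comments precede the proof.

(i) In \cite[Theorem~1]{BS}, condition \eqref{exp} is replaced by $\frac{11}5\leq r<4<q\leq3r'$ and $\min(\sigma_4,\rho_4)>c_4/4$, where $c_4$ is a Korn constant. That the upper bounds on $r$ and $q$ can be removed is remarked there. The condition on $\sigma_4$ and $\rho_4$ disappears because of \eqref{int}.

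(ii) The pressure is the distribution $p=\partial_tP$. This is why \eqref{bcN} and \eqref{bcF} are averaged in time.

(iii) The following example, not needed later, shows that spaces generated by smooth fields are too small on general Lipschitz domains. Let $h\in C^3(\R)$, $|h|<1$, be $C^\infty$ on no interval, and let $\Omega=\{|x_1|,|x_2|<1,\ h(x_1)<x_3<2\}$, with bottom $\Gn$, top $\Gf^0$, and sides $\Gd$. A smooth field in $Z$ satisfies $w_3=h'w_1$ on $\Gn$. Hence $w_1=w_3=0$ there, for otherwise $h$ would locally solve a smooth differential equation. Take $\Sb(A)=(1+|A|)A$, $\s(\z)=(1+|\z|)\z$, $\ve_0^\eps=0$, and
\[
\bar\ve=(\partial_3\Lambda,0,-\partial_1\Lambda),\qquad\Lambda=\zeta(t,x)(x_3-h(x_1))^2,
\]
where $\zeta$ is a smooth cut-off around a point of $(0,\infty)\times\Gn$. Choose $\fe$ so that $\bar\ve$ solves \eqref{NS} with $p=0$. On $\Gn$ we have $\bar\ve=0$, and $\Sb(\D\bar\ve)\n$ is a multiple of $(1,0,h')$, nonzero where $\zeta\neq0$. Thus $\bar\ve$ solves \eqref{reg}--\eqref{weak} in the spaces generated by smooth fields. It is the only solution, by Gronwall's lemma, since the difference $\we$ from any other satisfies $\frac{d}{dt}\frac12\norm\we_2^2+c\norm\we_{1,2}^2\leq-(\rot\we\times\bar\ve,\we)$. Now \eqref{P} forces the pressure to be constant in space, and \eqref{bcN} fails.

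\section{Proof of the main result}\label{sec:proof}

We write $b(\we)\coloneqq\rot\we\times\we$ and $b'(\we)\fit\coloneqq\rot\we\times\fit+\rot\fit\times\we$. Then
\begin{equation}\label{b}
b(\we)\cdot\we=0,\qquad\norm{b(\we)}_2\leq C\norm\we_{1,4}^2,\qquad\norm{b'(\we)\fit}_2\leq C\norm\we_{1,4}\norm\fit_{1,4}.
\end{equation}
Separating the physical dissipation from the stabilization, we have
\[
I_\eps(\we)=\iT e^{-t/\eps}\Big(\frac\eps2\norm{\mathring\we}_2^2+\Phi(\we)+\eps\Psi(\we)-(\fe,\we)\Big).
\]
Since $\Sb$ and $\s$ are monotone and have symmetric derivatives, $\Phi$ is convex, with derivative
\[
\scal{\A\we,\fit}\coloneqq\ii\Sb(\D\we)\cdot\D\fit+\inn\s(\we)\cdot\fit.
\]
The functional $\Psi$ is a sum of convex powers of degrees $4$ and $q$, and we call its derivative $\G$. By \eqref{HS} and the trace theorem,
\begin{equation}\label{pot}
\begin{aligned}
c([\we]_2^2+[\we]_r^r)&\leq\Phi(\we)\leq CK(\we),\\
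c([\we]_4^4+[\we]_q^q)&\leq\Psi(\we)\leq C(\norm\we_{1,4}^4+\norm\we_{1,q}^q).
\end{aligned}
\end{equation}

\subsection{Existence of minimizers}
In this subsection and the next, $\eps$ is fixed and constants may depend on it. Put $m\coloneqq\max(4,q,r)$, let $\mu$ be the finite measure $e^{-t/\eps}dt$, and consider the reflexive space
\[
\W_\eps\coloneqq\{\fit\in\Ul_0:\ \fit\in L^m(\mu;W^{1,m}),\ \partial_t\fit\in L^2(\mu;L^2)\}.
\]

\begin{lemma}\label{Lex}
On $\Ul^\eps$, the functional $I_\eps$ is finite exactly on $\ve_0^\eps+\W_\eps$, and it attains its minimum.
\end{lemma}
\begin{proof}
Finiteness on $\ve_0^\eps+\W_\eps$ follows from \eqref{HA}, \eqref{b}, and \eqref{pot}. Conversely, for $\we\in\Ul^\eps$, inequalities \eqref{pot}, \eqref{korn} with $\gb=\ve_0^\eps$, and Young's inequality give
\[
I_\eps(\we)\geq c\int\big(\norm{\mathring\we}_2^2+\norm\we_{1,m}^m\big)\,d\mu-C.
\]
As $m\geq4$, this also controls $b(\we)$, and hence $\partial_t\we$, in $L^2(\mu;L^2)$. So the sublevel sets of $I_\eps$ are bounded subsets of $\ve_0^\eps+\W_\eps$.

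Let $\we_k$ be a minimizing sequence converging weakly there to $\we$. By Rellich's theorem, $\we_k\to\we$ in $L^2((0,T)\times\Omega)$ for all $T$. This identifies the weak limit of $b(\we_k)$ in $L^2(\mu;L^2)$ as $b(\we)$. Since $I_\eps$ is a convex continuous function of the pair $(\we,\mathring\we)$, the limit $\we$ is a minimizer.
\end{proof}

\subsection{Euler-Lagrange equation}
Call $\pit$ {\it admissible} if $\fit\coloneqq e^{t/\eps}\pit\in\W_\eps$. The function $\lambda\mapsto I_\eps(\ve_\eps+\lambda\fit)$ is then differentiable. Indeed, its inertial part is a polynomial by \eqref{b}, and dominated convergence applies to the rest because $\Sb_\eps$ and $\s_\eps$ grow at most with power $m-1$. Its derivative vanishes at $\lambda=0$. As $\eps e^{-t/\eps}\partial_t\fit=\pit+\eps\partial_t\pit$, this reads
\begin{equation}\label{ELa}
\iT\Big((\vo_\eps,\pit+\eps\partial_t\pit)+\scal{\A\ve_\eps-\fe,\pit}+\eps\scal{\Rl_\eps,\pit}\Big)=0,
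\end{equation}
where
\[
\scal{\Rl_\eps,\pit}\coloneqq(\vo_\eps,b'(\ve_\eps)\pit)+\scal{\G\ve_\eps,\pit}.
\]
Every $\pit\in\Vl_c$ is admissible: it has compact support, and $\pit\in\W_1$ by Lemma~\ref{Lex} for zero extension. This proves \eqref{EL} and the first part of the theorem.

\subsection{A priori estimates}
From now on \eqref{HB} and \eqref{exp} are in force, so $m=q$. The constants $c,C>0$ are independent of $\eps$. The next lemma is the core of the proof.

\begin{lemma}\label{Lkey}
Let $\gb$ be any one of the extensions $\ve_0^\delta$, and put $\uu\coloneqq\ve_\eps-\gb$. Let $\theta\geq0$ be Lipschitz on $[0,\infty)$, with $\theta(0)\uu(0)=0$ and $e^{t/\eps}\theta(t)$ constant for large $t$. Then, with constants independent of $\gb$ and $\theta$,
\begin{align}
&\iT(\theta+\eps\theta')(\vo_\eps,\uu)+\iT\theta\big(\scal{\A\ve_\eps-\fe,\uu}+c\,\eps N(\ve_\eps)\big)\nonumber\\
&\qquad\leq C\eps\iT\theta\big(N(\gb)+K(\ve_\eps)\big).\label{key}
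\end{align}
\end{lemma}
\begin{proof}
By (V1), the field $\theta\uu$ is admissible. Insert it in \eqref{ELa}. It then suffices to show that, at almost every time,
\begin{equation}\label{pw}
(\vo_\eps,\partial_t\uu+b'(\ve_\eps)\uu)+\scal{\G\ve_\eps,\uu}\geq cN(\ve_\eps)-CN(\gb)-CK(\ve_\eps).
\end{equation}
The first term is $(x+y,x+z)$ with $x=\partial_t\ve_\eps$, $y=b(\ve_\eps)$, and $z=b'(\ve_\eps)\uu-\partial_t\gb$. By \eqref{b},
\begin{align*}
2(x+y,x+z)&=\norm{x+y+z}_2^2+\norm x_2^2-\norm y_2^2-\norm z_2^2\\
&\geq\norm{\partial_t\ve_\eps}_2^2-C\norm{\ve_\eps}_{1,4}^4-CN(\gb).
\end{align*}
For the second term, convexity, \eqref{pot}, and \eqref{korn} give
\[
\scal{\G\ve_\eps,\uu}\geq\Psi(\ve_\eps)-\Psi(\gb)\geq c\big(\norm{\ve_\eps}_{1,4}^4+\norm{\ve_\eps}_{1,q}^q\big)-CN(\gb).
\]
Finally, $\norm{\ve_\eps}_{1,4}^4\leq\kappa N(\ve_\eps)+C_\kappa K(\ve_\eps)$ by \eqref{int}. A small $\kappa$ yields \eqref{pw}.
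\end{proof}

In both applications of the lemma we use that, because $b(\ve_\eps)\cdot\ve_\eps=0$,
\begin{equation}\label{kin}
(\vo_\eps,\uu)=\frac{d}{dt}\frac12\norm\uu_2^2+(\partial_t\gb,\uu)-(b(\ve_\eps),\gb).
\end{equation}

\begin{lemma}\label{Lap}
For all sufficiently small $\eps$,
\begin{gather}
\sup_{t>0}\norm{\ve_\eps(t)}_2^2+\iT\big(K(\ve_\eps)+\eps N(\ve_\eps)\big)\leq C,\label{ap1}\\
\norm{\A\ve_\eps}_{\E'}+\norm{b(\ve_\eps)}_{\E'}+\norm{\partial_t\ve_\eps}_{\Y'}\leq C.\label{ap2}
\end{gather}
Moreover, for every $\fit\in\Tl$,
\begin{equation}\label{res}
\iT\scal{\partial_t\ve_\eps+b(\ve_\eps)+\A\ve_\eps-\fe,\fit}\to0\qquad\text{as }\eps\to0_+.
\end{equation}
\end{lemma}
\begin{proof}
{\it Energy.} Fix $T>0$ and apply Lemma~\ref{Lkey} with
\[
\gb=\ve_0^\eps,\qquad\theta(t)=\min\big(1,e^{(T-t)/\eps}\big).
\]
Then $\uu(0)=0$, and $\theta+\eps\theta'$ is the indicator function of $(0,T)$. The number $M\coloneqq\iT\theta K(\ve_\eps)$ is finite by Lemma~\ref{Lex}. Convexity, \eqref{pot}, and \eqref{korn} give
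\[
\scal{\A\ve_\eps,\uu}\geq\Phi(\ve_\eps)-\Phi(\gb)\geq cK(\ve_\eps)-CK(\gb).
\]
By \eqref{HA}, \eqref{HB}, and H\"older's inequality,
\[
\iT\theta|(\fe,\uu)|+\Big|\int_0^T(\partial_t\gb,\uu)\Big|\leq C(1+M^{1/2}),\qquad\int_0^T|(b(\ve_\eps),\gb)|\leq CM^{2/r}.
\]
Hence \eqref{key}, \eqref{kin}, and \eqref{HA} yield
\[
\tfrac12\norm{\uu(T)}_2^2+cM+c\,\eps\iT\theta N(\ve_\eps)\leq C\big(1+M^{1/2}+M^{2/r}\big)+C\eps M.
\]
Since $r>2$, for small $\eps$ the left side is bounded independently of $\eps$ and $T$. Together with \eqref{HB}, this is \eqref{ap1}.

{\it Stress and convection.} The bound on $\A\ve_\eps$ follows from \eqref{HS} and \eqref{ap1}. For $b$ we use only the exponent $11/5$, whatever $r$ is. H\"older's inequality and the embedding $W^{1,11/5}\hookrightarrow L^{33/4}$ give
\[
\norm{b(\we)}_{33/29}\leq C\norm{\nabla\we}_{11/5}\norm\we_2^{4/5}\norm\we_{33/4}^{1/5}\leq C\norm\we_2^{4/5}\norm\we_{1,11/5}^{6/5}.
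\]
As $2\leq11/5\leq r$, we have $\E\hookrightarrow L^{11/5}(0,\infty;W^{1,11/5})$. Therefore
\begin{equation}\label{bb}
b(\ve_\eps)\text{ is bounded in }L^{11/6}(0,\infty;L^{33/29})=\big(L^{11/5}(0,\infty;L^{33/4})\big)'\hookrightarrow\E'.
\end{equation}

{\it Time derivative.} Given $\fit\in\Tl$, let
\[
\pit_\eps(t)\coloneqq\frac1\eps\int_0^te^{(s-t)/\eps}\fit(s)\,ds,\qquad\text{so that}\qquad\pit_\eps+\eps\partial_t\pit_\eps=\fit.
\]
This field is admissible, since $e^{t/\eps}\pit_\eps$ is constant for large $t$. It is the convolution of $\fit$ with an approximate identity, so $\norm{\pit_\eps}_\Y\leq\norm\fit_\Y$ and $\pit_\eps\to\fit$ in $\Y$. Equation \eqref{ELa} becomes
\begin{equation}\label{avg}
\iT(\partial_t\ve_\eps+b(\ve_\eps),\fit)+\iT\scal{\A\ve_\eps-\fe,\pit_\eps}=-\eps\iT\scal{\Rl_\eps,\pit_\eps}.
\end{equation}
By \eqref{b} and the form of $\Psi$,
\[
|\scal{\Rl_\eps,\pit_\eps}|\leq CN(\ve_\eps)^{3/4}\norm{\pit_\eps}_{1,4}+CN(\ve_\eps)^{1/q'}\norm{\pit_\eps}_{1,q}.
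\]
By H\"older's inequality and \eqref{ap1}, the right side of \eqref{avg} is thus at most $C(\eps^{1/4}+\eps^{1/q})\norm\fit_\Y$ in modulus. Both \eqref{res} and the bound on $\partial_t\ve_\eps$ now follow from \eqref{avg}.
\end{proof}

\subsection{Passage to the limit}
Fix the extension $\gb\coloneqq\ve_0^1$ and put $\uu_\eps\coloneqq\ve_\eps-\gb$. By Lemma~\ref{Lap} and (V1), the fields $\uu_\eps$ are bounded in $\X\cap L^\infty(0,\infty;L^2)$ and $\partial_t\uu_\eps$ is bounded in $\Y'$. Along a subsequence we obtain the weak convergences in \eqref{conv}, with $\uu\coloneqq\ve-\gb\in\X$, and also $\A\ve_\eps\wc\chi$ in $\X'$. In particular, $\ve$ satisfies \eqref{con}. Since $\ve_0^\eps-\gb\in\X$ for all $\eps$, we have $\ve_0-\gb\in\X$, which gives the first claim in \eqref{reg}.

By the Aubin-Lions lemma, $\ve_\eps\to\ve$ in $L^2((0,T)\times\Omega)$ for all $T$. The trace inequality $\int_{\partial\Omega}|\we|^2\leq C\norm\we_2\norm\we_{1,2}$ gives the same convergence on $(0,T)\times\partial\Omega$. A diagonal subsequence converges almost everywhere, which completes \eqref{conv}. The strong convergence also identifies the weak limit in \eqref{bb} as $b(\ve)$. Hence \eqref{res} and the density of $\Tl$ in $\X$ show that $\partial_t\ve\in\X'$ and
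\begin{equation}\label{lim}
\partial_t\ve+b(\ve)+\chi=\fe\qquad\text{in }\X'.
\end{equation}
So the chain rule applies to $\uu$, and $\uu\in C([0,\infty);H)$. Weak convergence in $W^{1,q'}(0,1;(V^{1,q}_{\di})')$ implies $\uu_\eps(0)\wc\uu(0)$ in $(V^{1,q}_{\di})'$. On the other hand, $\uu_\eps(0)\to\uu_0-\gb(0)$ in $H$ by \eqref{HA}. Thus $\ve(0)=\uu_0$, and \eqref{reg} is proved.

It remains to show that $\chi=\A\ve$ in $\X'$. Apply Lemma~\ref{Lkey} again, now with the fixed $\gb$ and with $0\leq\theta\in C_c^\infty(0,\infty)$. By \eqref{ap1}, the right side of \eqref{key} is $O(\eps)$, and $\eps\iT\theta'(\vo_\eps,\uu_\eps)=O(\eps^{1/2})$. By \eqref{kin},
\[
\iT\theta(\vo_\eps,\uu_\eps)=\iT\Big(-\frac{\theta'}2\norm{\uu_\eps}_2^2+\theta(\partial_t\gb,\uu_\eps)-\theta(b(\ve_\eps),\gb)\Big).
\]
This converges to the same expression in $\uu$ and $\ve$, which equals $\iT\theta\scal{\partial_t\ve+b(\ve),\uu}$ by the chain rule. Therefore \eqref{key} and \eqref{lim} give
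\[
\limsup_{\eps\to0_+}\iT\theta\scal{\A\ve_\eps,\uu_\eps}\leq\iT\theta\scal{\fe-\partial_t\ve-b(\ve),\uu}=\iT\theta\scal{\chi,\uu}.
\]
We conclude by Minty's argument. For $\fit\in\X$ and $\lambda>0$, the monotonicity of $\A$ implies
\begin{align*}
0&\leq\limsup_{\eps\to0_+}\iT\theta\scal{\A\ve_\eps-\A(\ve-\lambda\fit),\uu_\eps-\uu+\lambda\fit}\\
&\leq\lambda\iT\theta\scal{\chi-\A(\ve-\lambda\fit),\fit}.
\end{align*}
Divide by $\lambda$ and let $\lambda\to0_+$, using \eqref{HS} and dominated convergence. Since $\pm\fit$ and $\theta$ are arbitrary, $\chi=\A\ve$. This identifies stress and wall friction together, and \eqref{lim} becomes \eqref{weak}.

\subsection{Pressure reconstruction}
Define $\ell(t)\in(W^{1,r})'$ by
\[
\scal{\ell,\fit}\coloneqq((\nabla\ve)\ve-\fe,\fit)+\scal{\A\ve,\fit}-\frac12\int_{\Gf}|\ve|^2\n\cdot\fit.
\]
As $W^{1,2}$ embeds into $L^6(\Omega)$ and $L^4(\partial\Omega)$, the norm of $\ell$ is at most $C(1+K(\ve)+\norm\fe_2)$. Hence
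\[
L(t)\coloneqq\ve(t)-\uu_0+\int_0^t\ell
\]
is continuous with values in $(W^{1,r})'$. Because $b(\ve)=(\nabla\ve)\ve-\nabla\frac12|\ve|^2$, the divergence theorem gives $\scal{\ell,\fit}=\scal{b(\ve)+\A\ve-\fe,\fit}$ for $\fit\in V^{1,r}_{\di}$. Testing \eqref{weak} with $\mathbf 1_{(0,t)}\fit$, we find that $L(t)$ vanishes on $V^{1,r}_{\di}$.

Writing $\bar h$ for the mean of $h$, define $P(t)\in L^{r'}$ by
\[
\ii P(t)h\coloneqq\scal{L(t),\B(h-\bar h)}+D(t)\bar h,\qquad h\in L^r.
\]
Then $P\in L^\infty_{\rm loc}(0,\infty;L^{r'})$ and $\ii P=D$. If $\fit\in V^{1,r}$, then $\di\fit$ has zero mean, and $\fit-\B\di\fit\in V^{1,r}_{\di}$ by (V2). Consequently,
\[
\ii P(t)\di\fit=\scal{L(t),\fit}.
\]
Take $\fit=\partial_t\pit(t)$, integrate in time, and integrate by parts in the term containing $\ell$. The result is \eqref{P}.

\subsection{Identification of the boundary conditions}
Use \eqref{P} with $\pit=\psi\fit$. For $\fit\in C_c^\infty(\Omega)$ this gives
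\[
\di\T_\psi=\iT\big(-\ve\psi'+((\nabla\ve)\ve-\fe)\psi\big)\in L^{3/2}.
\]
For general $\fit\in V^{1,r}$, it then gives, by \eqref{green},
\begin{equation}\label{bd}
\scal{\T_\psi\n,\fit}=-\inn\Big(\iT\s(\ve)\psi\Big)\cdot\fit+\frac12\int_{\Gf}\Big(\iT|\ve|^2\psi\Big)\n\cdot\fit.
\end{equation}
A Lipschitz field on $\partial\Omega$ extends to a Lipschitz field on $\Omega$. So, by (V3), we may insert in \eqref{bd} any element of $W^{1,\infty}_{0,\n}(\Gn)$, and also $\z-\xib_i\int_{\Gf^i}\z\cdot\n$ for any $\z\in W^{1,\infty}_0(\Gf^i)$. These two choices are \eqref{bcN} and \eqref{bcF} tested with Lipschitz fields. In both identities, all terms other than $\T_\psi\n$ are functions in $L^{r'}$ of the respective boundary part. Hence $\T_\psi\n$ extends continuously to the closures, and the identities hold in the stated dual spaces. The proof of Theorem~\ref{T} is complete.\qed

\end{document}
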